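\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Arithmetic ``wave chaos'' survives a change of quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The geodesic flow of an arithmetic surface is as chaotic as that of any other hyperbolic surface, yet its Laplace spectrum fluctuates much more than the spectrum of a random matrix. Among the problems listed by Nonnenmacher \cite{Non08} is the question whether ``generic'' lower-order terms would remove this anomaly, and how large they would have to be. I show that, for spectral rigidity, the anomaly persists on an \emph{open set} of quantizations, with an exponent controlled by a Pollicott--Ruelle resonance. The same method bounds the quantum variance from below, almost at the conjectured order, without using Hecke operators. The results are stated in \S\S1--2 and proved in \S\S3--4. They do not decide the statistics at the scale of the mean level spacing.

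\subsection{Quantizations and their classical resonances}
Let $X=\Gamma\backslash\IH$ be a compact oriented \emph{arithmetic} surface of curvature $-1$. Let $\varphi^t$ be the geodesic flow on $S^*X$, $\cV$ its generator, and $\bar f$ the Liouville average of a function $f$. By a quantization of the flow we mean an operator
\[
P=\sqrt{-\Delta}+Q,
\]
where $Q$ is a selfadjoint classical pseudodifferential operator of order $0$, with principal symbol $q\in C^\infty(S^*X,\IR)$. Up to finite rank, this covers the square root of any selfadjoint classical perturbation of $-\Delta$ of order at most $1$. For instance, $(d+iA)^*(d+iA)+V$ gives $q(x,\xi)=\langle A(x),\xi\rangle$.

Let $\lambda_k$ be the eigenvalues of $P$, and $\psi_k$ any orthonormal eigenbasis. For $f\in C^\infty(S^*X)$ put $\mu_k(f)=\langle\Op(f)\psi_k,\psi_k\rangle$, where $\Op(f)$ is a classical operator of order $0$ with principal symbol $f$, and $\Op(1)=I$. We ask:
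\begin{quote}
For which $q$ does the spectrum of $P$ remember that $X$ is arithmetic?

Which classical quantity measures this memory?
\end{quote}

Below, $\gamma$ runs over the oriented closed geodesics, including repetitions, $\ell_\gamma$ is the length, and $\gamma^\#$ is the primitive orbit. Set
\[
D_f(s)=\sum_\gamma\frac{e^{-i\int_\gamma q}\int_{\gamma^\#}f}{4\sinh^2(\ell_\gamma/2)}\,e^{-s\ell_\gamma},\qquad\Re s>0 .
\]
These series continue meromorphically to $\mathbb C$. The poles of $D_1$ are simple. They are the \emph{Pollicott--Ruelle resonances} $z$, that is the poles of the continuation of $(\cV+iq+s)^{-1}$, and the residues are the multiplicities \cite[Thm.~4]{DyGu16}. The residue of $D_f$ at $z$ is $\tr(\Pi_zf)$, where $\Pi_z$ is the resonant projector \cite[Thm.~1.1]{SW23}. Define
\[
\fp(q)=\sup\{\Re z:\ z\text{ a resonance}\}\le0 .
\]

In a given half-plane $\Re s>-c$, the resonances are the eigenvalues of $-\cV-iq$ on an anisotropic Sobolev space, which can be chosen locally independent of $q$ \cite{FS11,DyGu16}. Multiplication by $q$ has norm $\cO(\|q\|_{C^m})$ on this space, for some $m$. By the perturbation theory of isolated eigenvalues, $\fp$ is therefore lower semicontinuous. The simple resonance $0$ of the case $q=0$ moves to a simple resonance $z(q)$, with
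\begin{equation}\label{pert}
\begin{aligned}
z(q)&=-i\bar q-\tfrac12\Var(q)+\cO(\|q\|_{C^m}^3),\\
\tr(\Pi_{z(q)}f)&=\bar f-i\Cov(q,f)+\cO_f(\|q\|_{C^m}^2).
\end{aligned}
\end{equation}
Here $\Cov(q,f)=\int_\IR\int_{S^*X}(q-\bar q)\,(f-\bar f)\circ\varphi^t\,d\mu_L\,dt$, with $\mu_L$ the Liouville probability measure, and $\Var(q)=\Cov(q,q)$. The first line is the usual second order formula. The second line is $i$ times its derivative in the direction $f$.

\section{Spectral fluctuations}

\subsection{The Weyl remainder and the number variance}
Write $N(\lambda)=\#\{\lambda_k\le\lambda\}=W(\lambda)+R(\lambda)$. The natural main term is $W=\frac{\Vol(X)}{4\pi}(\lambda-\bar q)^2$, for which $R=o(\lambda)$ \cite{DG75}. We allow any smooth $W$ with $W^{(j)}(\lambda)=\cO((1+|\lambda|)^{2-j})$ for all $j$. The \emph{number variance} is
\[
\Sigma^2(\Lambda,w)=\frac1\Lambda\int_0^\Lambda|R(\lambda+w)-R(\lambda)|^2\,d\lambda .
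\]
A window of width $w$ contains about $\Lambda w$ levels. Random matrix theory predicts that $\Sigma^2$ is of order $\log(\Lambda w)$ throughout $\Lambda^{-1}\ll w\ll1$ \cite{Berry85}.

For $Q=0$, Selberg's bound $R=\Omega(\sqrt\lambda/\log\lambda)$ is proved in \cite{Hej76}, and Luo and Sarnak \cite{LS94} showed that the prediction for $\Sigma^2$ fails. Anantharaman \cite{Ana10} adapted Selberg's argument to the nonselfadjoint Laplacian twisted by a real harmonic form; see also \cite{GJ25}. These proofs use an exact trace formula in which geodesics of equal length add up with \emph{positive} weights. A selfadjoint perturbation destroys the positivity, and in general also the exact formula. Twists by signs were discussed in the physics literature \cite{Bol93}, but I know of no earlier bound of power size on an open set of quantizations.

\begin{thm}\label{t1}
Assume that $\fp=\fp(q)>-1/4$. This holds for an open set of symbols $q$ containing $0$, with no condition on the lower-order terms of $Q$.

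\emph{(a)} For every $\eps>0$, all large $\Lambda$, and all $w\in[\Lambda^{-1},1/\log\Lambda]$,
\[
\Sigma^2(\Lambda,w)\ge w^2\Lambda^{1+4\fp-\eps}.
\]

\emph{(b)} For every resonance $z$ with $\Re z>-1/4$,
\[
R(\lambda)=\Omega\big(\lambda^{1/2+2\Re z}/\log\lambda\big).
\]
\end{thm}

Spectral rigidity thus fails for $\Lambda^{-1/2-2\fp+\eps}\le w\le1/\log\Lambda$, inside the ``universal'' range. Since the set of symbols is open, a genericity condition on $Q$ cannot restore it. Here are three special cases.
\begin{itemize}
\item For $-\Delta+V$, with any smooth real potential $V$, we have $q=0$. Selberg's bound holds unchanged.
\item For small $q$, the exponent in (b) is $\frac12-\Var(q)+\cO(\|q\|^3_{C^m})$, by \eqref{pert}.
\item Let $A$ be closed (Aharonov--Bohm fluxes), and let $E_0$ be the lowest eigenvalue of $(d+iA)^*(d+iA)$. Then $D_1(s)=\sum_{j\ge1}(Z'/Z)(s+j)$, where $Z$ is the Selberg zeta function twisted by the holonomy of $A$. Hence $\fp=\sqrt{1/4-E_0}-1/2$ when $E_0<1/4$. For every $V$ we obtain
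\[
R(\lambda)=\Omega\big(\lambda^{\sqrt{1-4E_0}-1/2}/\log\lambda\big)\qquad\text{if }E_0<3/16 .
\]
Testing on constants shows that this applies whenever the mean of $|A|^2$ is less than $3/16$.
\end{itemize}

\subsection{Reading the resonances in the quantum spectrum}
When all traces of $\Gamma$ are integers, as for groups derived from a quaternion algebra over $\mathbb Q$, an explicit oscillation carries the anomaly. Put $\phi(\lambda)=2\lambda\log(\lambda/\pi e)$ and
\[
F_f(s)=\sum_{\lambda_k>0}\mu_k(f)\,e^{-i\phi(\lambda_k)}\lambda_k^{-s},\qquad\Re s>2 .
\]

\begin{thm}\label{t2}
Assume that the traces of $\Gamma$ are integers. For any $Q$ and $f$, the difference
\[
F_f(s)-\tfrac12e^{-i\pi/4}\pi^{-s}D_f\big(\tfrac s2-\tfrac34\big)
\]
extends holomorphically to $\Re s>1/2$. In particular, the poles of $F_1$ in this half-plane are exactly the points $s=3/2+2z$, where $z$ is a resonance with $\Re z>-1/2$.
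\end{thm}

The threshold $\Re z=-1/4$ corresponds to $\Re s=1$, which is the line of square-root cancellation for $F_1$. The choice of phase is modelled on sums over the zeros of the Riemann zeta function studied by Fujii \cite{Fuj82}. For $Q=0$ and $f=1$ the statement follows readily from Selberg's trace formula.

\subsection{How large must the perturbation be?}
For $\chi\in C_c^\infty(\IR)$ define
\[
\kappa_T(x)=\int\chi(t-T)e^{itx}dt,\qquad
n_{T,f}(\lambda)=\sum_k\mu_k(f)\,\kappa_T(\lambda-\lambda_k).
\]
For $\chi\neq0$, the smoothed \emph{form factor} at a large fixed time $T$ is
\[
\cK(T)=\lim_{\Lambda\to\infty}\frac1\Lambda\int_\Lambda^{2\Lambda}|n_{T,1}(\lambda)|^2d\lambda .
\]
As $T\to\infty$, the GUE prediction is $T\|\chi\|_2^2$, and the GOE prediction is twice that. For related universality results on random surfaces, random covers and random perturbations, see \cite{Rud23,Naud22,Moy26b}. In the present regime, the threshold for a fixed perturbation is exactly the order $0$.

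\begin{thm}\label{t3}
\emph{(a)} If $Q$ has order $0$ and $\fp(q)>-1/4$, then
\[
\limsup_{T\to\infty}T^{-1}\log\cK(T)\ge\tfrac12+2\fp(q)>0 .
\]
\emph{(b)} Let $Q$ be selfadjoint and classical of order $\eta\in(0,1/2)$, with principal symbol $q|\xi|^\eta$. For $q$ outside a countable union of closed hyperplanes, $\cK(T)\sim T\|\chi\|_2^2$. Within the space of symbols even in $\xi$, the same holds with $2T\|\chi\|_2^2$.
\end{thm}

Part (b) is Berry's diagonal approximation \cite{Berry85}, which becomes exact here. It is the easy half of the statement.

\section{Fluctuations of quantum averages}
The rate of quantum ergodicity is measured by the quantum variance
\[
V_f(\Lambda)=\frac1{N(\Lambda)}\sum_{\lambda_k\le\Lambda}|\mu_k(f)-\bar f|^2 ,
\]
which Feingold and Peres \cite{FP86} predict to be of order $\Lambda^{-1}$. This order is confirmed for Hecke eigenbases by arithmetic methods, starting with \cite{LS04}. For a general eigenbasis, Zelditch \cite{Zel94} obtained lower bounds from closed geodesics; a single geodesic only gives the order $\Lambda^{-2}$. A typical $Q$ does not commute with the Hecke operators, but the degeneracies of the lengths can still be used.

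\begin{thm}\label{t4}
Let $\bar f=0$, and let $z$ be a pole of $D_f$ with $\Re z>-1/4$. Then $V_f(\Lambda)\ge\Lambda^{-1+4\Re z-\eps}$ for every $\eps>0$ and all large $\Lambda$.

In particular, let $f$ be any real observable with $\Cov(q,f)\ne0$. For every sufficiently small $\tau\ne0$, any eigenbasis of $\sqrt{-\Delta}+\tau Q$ satisfies
\[
V_f(\Lambda)\ge\Lambda^{-1-3\tau^2\Var(q)}\qquad\text{for all large }\Lambda .
\]
\end{thm}

\section{The trace formula beyond the Ehrenfest time}
Arithmetic effects reach their full size at time $T\approx2\log\lambda$, so we need a trace formula with a good error term there. Working on the universal cover is B\'erard's method \cite{Ber77}. Long time formulas for perturbed operators have recently been given by Moy \cite{Moy26a}. I include a direct proof of the version needed here, in which the corrections to each orbit grow only polynomially in $T$. It does not use arithmeticity. Put
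\[
A_\gamma(f)=\frac{e^{-i\int_\gamma q}\int_{\gamma^\#}f}{2\sinh(\ell_\gamma/2)} .
\]

\begin{prop}\label{trace}
Given $Q$, $\Op(f)$, $\chi$ and $K>0$, there is $C$ such that, for $C\le T\le K\log\lambda$,
\[
n_{T,f}(\lambda)=\sum_\gamma e^{i\lambda\ell_\gamma}\Big(A_\gamma(f)\chi(\ell_\gamma-T)+\frac{b_\gamma(T)}\lambda\Big)+\cO\big(T^Ce^{T/2}\lambda^{-2}\big).
\]
The $b_\gamma(T)$ do not depend on $\lambda$, and $\sum_\gamma|b_\gamma(T)|\le T^Ce^{T/2}$.
\end{prop}

By a partition of unity and shifts of $T$, we may assume that $\chi$ is supported in $(-\delta,\delta)$, with $4\delta$ smaller than the injectivity radius. The operator $K_\tau=\kappa_\tau(\lambda-P)$ solves $\partial_\tau K_\tau=i(\lambda-P)K_\tau$, and $n_{T,f}(\lambda)=\tr(\Op(f)K_T)$.

\subsection{Long segments}\label{seg}
Let $x,y\in\IH$, with $d=d(x,y)\ge\delta/2$. For $0\le s\le d$, let $x_s$ be the point of $[y,x]$ at distance $s$ from $x$. Let $v_s$ be the unit covector at $x_s$ in the direction from $y$ to $x$. Derivatives are taken in normal coordinates centered at the points concerned.

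\emph{All derivatives of positive order of $d$, $x_s$ and $v_s$ with respect to $(x,y,s)$ are bounded, uniformly in $d$.} Indeed, in the hyperboloid model,
\[
\cosh d=-\langle x,y\rangle,\qquad x_s=\frac{\sinh(d-s)}{\sinh d}\,x+\frac{\sinh s}{\sinh d}\,y .
\]
Move the point $x_s$ under consideration to the origin by an isometry. Then $x$ and its derivatives are $\cO(e^s)$, while $y$ and its derivatives are $\cO(e^{d-s})$. So $\cosh d$ has derivatives $\cO(e^d)$, and $d$ has bounded derivatives. The two coefficients above, and their derivatives, are then $\cO(e^{-s})$ and $\cO(e^{s-d})$. This proves the claim for $x_s$, and $v_s$ is dual to $-\partial_sx_s$.

Since $q$ is real, the function $E_s=\exp(-i\int_0^sq(v_{s'})ds')$ has modulus one. By the claim, each of its derivatives is bounded by a polynomial in $s$.

\subsection{Propagation of circular waves}
Let $\tau_0=2\delta$. Call a smooth function $a(\tau,x,y)$, $\tau\ge\tau_0$, \emph{tame} if it is invariant under the diagonal action of $\Gamma$, it is supported in $|d-\tau|\le\delta$, and each of its derivatives is bounded by a polynomial in $\tau$. To it we associate the kernel on $X\times X$
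\[
U[a](\tau,x,y)=\lambda^{1/2}\sum_{g\in\Gamma}\big(e^{i\lambda d}(\sinh d)^{-1/2}a\big)(\tau,gx,y).
\]
Let $B$ be a classical operator on $X$ of order $l\le1$, acting on $x$. Cut $a$ into $\cO(e^\tau)$ pieces supported in small balls, and apply to each piece the standard expansion of $B$ on an oscillating function. This gives, uniformly in $y$,
\begin{equation}\label{exp}
BU[a]=\sum_{j<N}\lambda^{l-j}U[B_ja]+\cO_{H^2(X)}\big((1+\tau)^{C_N}e^\tau\lambda^{4-N}\big).
\end{equation}
The $B_j$ are differential operators in $x$. Their coefficients are built from the symbol of $B$ at $v_0$, from $\coth d$, and from derivatives of $d$. By \S\ref{seg} they preserve tameness. The operator $B_0$ is multiplication by the principal symbol at $v_0$.

Let $\partial_r$ be the radial derivative about $y$. Polar coordinates give $(-\Delta)_1=-2i\partial_r$. Hence $P_0=1$ and $P_1=-i\partial_r+q(v_0)$.

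For $\delta\le t\le3\delta$, the kernel of $e^{-itP}$ is, modulo a smooth function, $\int_0^\infty e^{i\omega(d-t)}\alpha(x,y,\omega)\,d\omega$. Here $\alpha$ is a classical symbol with leading term $(2\pi)^{-1}(\omega/(2\pi i\sinh d))^{1/2}E_d$ \cite{Hor68,DG75}. Integrating against $\chi(t-\tau_0)e^{it\lambda}$ gives an asymptotic expansion $K_{\tau_0}\sim\sum_j\lambda^{-j}U[a_j](\tau_0)$. The $a_j(\tau_0)$ are smooth and supported in $|d-\tau_0|\le\delta$.

We extend them to $\tau\ge\tau_0$ by solving
\[
(\partial_\tau+\partial_r+iq(v_0))a_j=h_j,\qquad h_j=-i\sum_{k=1}^jP_{k+1}a_{j-k}.
\]
For $|d-\tau|<3\delta/2$ the solution is
\[
a_j(\tau,x,y)=E_{\tau-\tau_0}\,a_j(\tau_0,x_{\tau-\tau_0},y)+\int_0^{\tau-\tau_0}E_s\,h_j(\tau-s,x_s,y)\,ds ,
\]
and it is zero elsewhere. By \S\ref{seg} and induction, every $a_j$ is tame. Moreover
\[
a_0=(2\pi i)^{-1/2}\chi(d-\tau)E_d .
\]

The group $e^{-itP}$ is uniformly bounded on $H^2(X)$. By \eqref{exp} and Duhamel's formula, $K_T-\sum_{j<N}\lambda^{-j}U[a_j](T)$ is $\cO(T^Ce^T\lambda^{5-N})$ in $H^2(X)$, uniformly in $y$. Take $N$ large in terms of $K$, apply \eqref{exp} to $\Op(f)$, and use $H^2(X)\subset C^0(X)$. We get, in sup norm,
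\[
\Op(f)K_T=\sum_{j<N}\lambda^{-j}U[a_j'](T)+\cO(\lambda^{-2}),
\]
with tame amplitudes $a'_j$ and $a_0'=f(v_0)a_0$.

\subsection{Taking the trace}
Integrate over the diagonal and unfold by conjugacy classes. The identity does not contribute, and neither do the classes with $\ell_\gamma>T+\delta$. For a class of length $\ell$, use Fermi coordinates $(u,\rho)$ about the axis. Here $u$ ranges over one primitive period, and the area element is $\cosh\rho\,du\,d\rho$. The phase $d=d(\gamma y,y)$ satisfies
\[
\sinh(d/2)=\cosh\rho\,\sinh(\ell/2),\qquad \partial_\rho d=2\tanh(d/2)\tanh\rho .
\]
Its only critical point is $\rho=0$. This point is uniformly nondegenerate, and all derivatives of the phase are bounded.

On the support of the amplitude, $\cosh\rho\asymp e^{(T-\ell)/2}$. So $\rho$ lies in at most two intervals of bounded length. The function $\cosh\rho\,(\sinh d)^{-1/2}a_j'$ and each of its $\rho$-derivatives are $\cO(T^Ce^{-\ell/2})$. By stationary phase in $\rho$, the class contributes
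\[
e^{i\lambda\ell}(c_\gamma+\lambda^{-1}b_\gamma)+\cO(T^Ce^{-\ell/2}\lambda^{-2}),\qquad b_\gamma=\cO(T^Ce^{-\ell/2}).
\]
At $\rho=0$ the segment $[y,\gamma y]$ projects to the closed geodesic. Since $2\sinh\ell\,\tanh(\ell/2)=4\sinh^2(\ell/2)$, we find $c_\gamma=A_\gamma(f)\chi(\ell-T)$. Summing over classes, with $\#\{\ell_\gamma\le T\}=\cO(e^T)$, proves Proposition~\ref{trace}. \qed

\section{From the length spectrum to the quantum spectrum}
The resonances govern the sum
\[
S_f(T)=\sum_\gamma A_\gamma(f)\chi(\ell_\gamma-T),
\]
which is the periodic orbit sum of Proposition~\ref{trace} at frequency $\lambda=0$. On an arithmetic surface the lengths are so sparse that a combination of \emph{high} frequencies reproduces it. This observation replaces positivity.

\subsection{The classical sum}
By the prime geodesic theorem, $\Theta(T)=e^{-T/2}S_f(T)$ is bounded. Take $\chi$ supported in $(-1,1)$, and close enough to $0$ that $\Theta$ vanishes for $T\le0$. The Laplace transform of $\Theta$ is
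\[
\Phi(s)=\big(D_f(s)-D_f(s+1)\big)\int\chi(t)e^{(s+1/2)t}dt .
\]
Given a pole $z$ of $D_f$ with $\Re z>-1$, we choose $\chi$ so that the last integral is nonzero at $z$. Then $z$ is a pole of $\Phi$.

\begin{lem}\label{class}
Let $p=\Re z$. Then $\limsup_{T\to\infty}|S_f(T)|e^{-(1/2+p)T}>0$. Moreover, for $\eps>0$ and every large $T_0$, some $T\in[(1-\eps)T_0,T_0]$ satisfies $|S_f(T)|\ge e^{(1/2+p-\eps)T}$.
\end{lem}

\begin{proof}
If $\Theta(T)=o(e^{pT})$, then $\Phi(z+\sigma)=o(1/\sigma)$ as $\sigma\downarrow0$. This is impossible at a pole.

For the second claim we use high derivatives, as in Tur\'an's method. Fix a small $\eta>0$. Choose $s_0$ with $\sigma=\Re s_0\ge8\eta^{-2}$ and $|\Im(s_0-z)|\le\eta$, such that the pole of $\Phi$ nearest to $s_0$ is unique. Its distance to $s_0$ is some $r\le\sigma-p+\eta$. For large $k$ we have $|\Phi^{(k)}(s_0)|/k!\ge cr^{-k}$, and therefore
\[
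\int_0^\infty|\Theta(T)|\,\frac{\sigma^{k+1}T^ke^{-\sigma T}}{k!}\,dT\ge c'(\sigma/r)^k\ge c'e^{(p-\eta)k/\sigma}.
\]
The weight is a Gamma probability density. Its mass outside $|T-k/\sigma|\le\eta k/\sigma$ is $\cO(e^{-k\eta^2/4})=\cO(e^{-2k/\sigma})$, which is negligible. So $|\Theta(T)|\ge c''e^{(p-\eta)k/\sigma}$ at some point of this interval. Take $k=\lfloor\sigma T_0/(1+\eta)\rfloor$, with $\eta$ small in terms of $\eps$.
\end{proof}

\subsection{Reproducing it at high frequency}
The next lemma is a form of the bounded clustering property of Luo and Sarnak \cite{LS94}. It is the only consequence of arithmeticity used for Theorems \ref{t1}, \ref{t3} and \ref{t4}.

\begin{lem}\label{sep}
There are $J$ and $c>0$ such that the set of lengths in $[T-1,T+1]$ is a union of $J$ sets $\cL_j$, each $ce^{-T/2}$-separated.
\end{lem}

\begin{proof}
Let $\Gamma^{(2)}$ be the subgroup generated by squares, and $J$ its index. By Takeuchi's theorem \cite{Tak75}, its traces are algebraic integers in a totally real field of some degree $n$. Their images under the nonidentity embeddings lie in $[-2,2]$. Let $g,g'$ lie in the same coset of $\Gamma^{(2)}$, and lift them to matrices with positive traces $t,t'$. Then
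\[
(t-t')^2=\tr g^2+\tr g'^2+4-2\tr gg'-2\tr g^{-1}g'
\]
is an integer of that field, and its other conjugates have modulus at most $16$. Taking the norm, either $t=t'$ or $|t-t'|\ge4^{1-n}$. Finally, $t=2\cosh(\ell/2)$.
\end{proof}

\begin{lem}\label{key}
There is $M\ge1$ such that, with $\Lambda_T=Me^{T/2}$ and $T$ large,
\[
|S_f(T)|\le C\,\|n_{T,f}\|_{L^2[\Lambda_T,2J\Lambda_T]}+\cO(T^Ce^{T/4}).
\]
\end{lem}

\begin{proof}
Fix a Schwartz function $\beta$ with $\beta(0)=1$ and with frequencies in $[1,2]$. The points of $\Lambda_T\cL_j$ are $cM$-separated. For large $M$, the matrix $(\beta(\Lambda_T(\ell-\ell')))_{\ell,\ell'\in\cL_j}$ is thus within $1/2$ of the identity, as an operator on $\ell^\infty$. So there are coefficients $|e_\ell|\le2$ such that
\[
G_j(t)=\sum_{\ell\in\cL_j}e_\ell\,\beta(\Lambda_T(t-\ell))
\]
equals $1$ on $\cL_j$. By separation, and since $\#\cL_j=\cO(\Lambda_T)$, the function $G_j$ is bounded in $L^\infty$ and in $L^1$, uniformly in $T$.

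Now put $G=1-\prod_j(1-G_j)$. This function equals $1$ at every length in $[T-1,T+1]$. It is a signed sum of nonempty products of the $G_j$. Hence $G(t)=\int m(\lambda)e^{i\lambda t}d\lambda$, with $m$ supported in $[\Lambda_T,2J\Lambda_T]$, $\|m\|_2\le C$ and $\|m\|_1\le C\Lambda_T^{1/2}$. Integrating Proposition~\ref{trace} against $m$ gives
\[
\int m(\lambda)\,n_{T,f}(\lambda)\,d\lambda=S_f(T)+\cO\big(\|m\|_1T^Ce^{T/2}\Lambda_T^{-1}\big).
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

When $\Re z>-1/4$, the error in Lemma~\ref{key} is negligible compared with the values given by Lemma~\ref{class}, once $\eps$ is small. This is where the threshold comes from.

\subsection{Proof of Theorem \ref{t1}}
Openness follows from the semicontinuity of $\fp$, and $\fp(0)=0$.

We have $n_{T,1}=\kappa_T'*N$. Since $\chi(t-T)$ vanishes near $t=0$, we can move any number of derivatives onto $W$, so $\kappa_T'*W=\cO(\lambda^{-\infty})$ uniformly in $T$. For $0<w\le\pi/(T+1)$ put $R_w=R(\cdot+w)-R$ and
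\[
k_w(x)=\int\chi(t-T)\frac{it}{e^{iwt}-1}\,e^{itx}dt .
\]
Then $k_w(\cdot+w)-k_w=\kappa_T'$, so $\kappa_T'*R=k_w*R_w$. The function $iu/(e^{iu}-1)$ is smooth on $[0,\pi]$, so $|k_w(x)|\le C_Nw^{-1}(1+|x|)^{-N}$ for all $N$. As $R$ grows polynomially, Young's inequality gives, for $w\ge\Lambda_T^{-2}$,
\[
\|n_{T,1}\|_{L^2[\Lambda_T,2J\Lambda_T]}\le Cw^{-1}\|R_w\|_{L^2[0,3J\Lambda_T]}+\cO(1).
\]
With Lemma~\ref{key} this yields
\begin{equation}\label{main}
\|R_w\|_{L^2[0,3J\Lambda_T]}\ge cw\,\big(|S_1(T)|-CT^Ce^{T/4}\big).
\end{equation}

For (a), choose a resonance with real part close to $\fp$, and define $T_0$ by $3J\Lambda_{T_0}=\Lambda$. Take $T$ from the second part of Lemma~\ref{class}, with a small parameter $\eps'$. Every $w\in[\Lambda^{-1},1/\log\Lambda]$ is then admissible in \eqref{main}. We get $\int_0^\Lambda|R_w|^2\ge w^2\Lambda^{2+4\fp-\eps}$.

For (b), use the first part of Lemma~\ref{class} and $w=1/T$. Along a sequence $T\to\infty$,
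\[
\int_0^{3J\Lambda_T+1}|R|^2\ge c\,\Lambda_T^{2+4\Re z}(\log\Lambda_T)^{-2}.
\]
This contradicts $R=o(\lambda^{1/2+2\Re z}/\log\lambda)$. \qed

\subsection{Proof of Theorem \ref{t4}}
By \cite{Hor68}, $N(\lambda+1)-N(\lambda)=\cO(\lambda)$. Cauchy--Schwarz then gives
\[
|n_{T,f}(\lambda)|^2\le C\lambda\sum_k|\mu_k(f)|^2|\kappa_T(\lambda-\lambda_k)| .
\]
Integrating in $\lambda$ and using Lemma~\ref{key},
\[
|S_f(T)|^2\le C\Lambda_T\sum_{\lambda_k\le3J\Lambda_T}|\mu_k(f)|^2+\cO(T^Ce^{T/2}).
\]
Choose $T$ as in the proof of Theorem~\ref{t1}(a). Then $\sum_{\lambda_k\le\Lambda}|\mu_k(f)|^2\ge\Lambda^{1+4\Re z-\eps}$ for every $\eps>0$ and large $\Lambda$. Dividing by $N(\Lambda)\asymp\Lambda^2$ proves the first statement.

For the second, replace $\Op(f)$ by $\Op(f)-\bar f$. By \eqref{pert}, the residue of $D_{f-\bar f}$ at $z(\tau q)$ is $-i\tau\Cov(q,f)+\cO(\tau^2)$, which is nonzero for small $\tau\neq0$. Also $4\Re z(\tau q)=-2\tau^2\Var(q)+\cO(|\tau|^3)$. Finally, $\Var(q)>0$ because $\Cov$ is a nonnegative form and $\Cov(q,f)\ne0$. \qed

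\subsection{Proof of Theorem \ref{t2}}
Let $\theta\in C_c^\infty(1,2)$, $T=2\log(\Lambda/\pi)$, and
\[
u(\lambda)=\theta(\lambda/\Lambda)e^{-i\phi(\lambda)},\qquad g(t)=\frac1{2\pi}\int u(\lambda)e^{i\lambda t}d\lambda .
\]
On the support of $u$ we have $\phi'(\lambda)-T\in[0,2\log2]$. Take $\chi=1$ near this interval. By nonstationary phase, $(1-\chi(t-T))g(t)$ is $\cO(\Lambda^{-\infty})$ in Schwartz space. Hence
\[
\sum_k\mu_k(f)u(\lambda_k)=\frac1{2\pi}\int u(\lambda)\,n_{T,f}(\lambda)\,d\lambda+\cO(\Lambda^{-\infty}).
\]

Insert Proposition~\ref{trace}. Its remainder contributes $\cO(T^C)$. Since $\phi''=2/\lambda$, van der Corput's lemma gives $\int u\,\lambda^{-1}e^{i\lambda\ell}d\lambda=\cO(\Lambda^{-1/2})$ uniformly in $\ell$. So the $b_\gamma$ contribute $\cO(T^C\Lambda^{1/2})$. In the main term, stationary phase at $\lambda=\pi e^{\ell/2}$ gives, for bounded $\ell-T$,
\[
g(\ell)=\tfrac12e^{-i\pi/4}e^{\ell/4}\exp(2\pi ie^{\ell/2})\,\theta(\pi e^{\ell/2}/\Lambda)+\cO(\Lambda^{-1/2}).
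\]
The number $e^{\ell_\gamma/2}+e^{-\ell_\gamma/2}$ is an integer, so $\exp(2\pi ie^{\ell_\gamma/2})=1+\cO(\Lambda^{-1})$. Therefore
\[
\sum_k\mu_k(f)u(\lambda_k)=\frac{e^{-i\pi/4}}2\sum_\gamma A_\gamma(f)e^{\ell_\gamma/4}\theta\Big(\frac{\pi e^{\ell_\gamma/2}}\Lambda\Big)+\cO(\Lambda^{1/2}\log^C\Lambda).
\]

Both sums vanish for small $\Lambda$. Integrate against $\Lambda^{-s-1}d\Lambda$, first for $\Re s>2$. We find that
\[
\Big(\int\theta(x)x^{s-1}dx\Big)\Big[F_f(s)-\frac{e^{-i\pi/4}}{2\pi^s}\Big(D_f(\tfrac s2-\tfrac34)-D_f(\tfrac s2+\tfrac14)\Big)\Big]
\]
extends holomorphically to $\Re s>1/2$. So does $D_f(\frac s2+\frac14)$. The first factor can be made nonzero at any given $s$, which proves the theorem. \qed

\subsection{Proof of Theorem \ref{t3}}
(a) Put $a_\ell=\sum_{\ell_\gamma=\ell}A_\gamma(1)$. Proposition~\ref{trace} gives $\cK(T)=\sum_\ell|a_\ell|^2|\chi(\ell-T)|^2$. Suppose that $\cK(T)=\cO(e^{\alpha T})$. By Lemma~\ref{sep} and Cauchy--Schwarz,
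\[
\sum_{|\ell-T|\le1}|a_\ell|=\cO(e^{(\alpha/2+1/4)T}).
\]
Then $D_1(s)-D_1(s+1)=\sum_\ell a_\ell e^{-(s+1/2)\ell}$ converges for $\Re s>\alpha/2-1/4$. This forces $\fp\le\alpha/2-1/4$.

(b) Fix $T$ and let $h=1/\lambda$. Then $hP=h\sqrt{-\Delta}+\varepsilon\,h^\eta Q$ with $\varepsilon=h^{1-\eta}$. Regard $\varepsilon$ as an independent small parameter. Only a neighborhood of $S^*X$ contributes to $n_{T,1}$. There we have a semiclassical operator with principal symbol $|\xi|+\varepsilon q|\xi|^\eta$ and subprincipal symbol $\cO(\varepsilon)$.

Closed geodesics are nondegenerate. So the periodic orbits of energy $1$ and bounded period are their continuations, with actions $\ell_\gamma-\varepsilon\int_\gamma q+\cO(\varepsilon^2)$ and unchanged Maslov indices. We apply the Gutzwiller formula for bounded times \cite{Mei92}; being a nondegenerate stationary phase expansion, it is uniform in $\varepsilon$. Since $\varepsilon^2/h\to0$,
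\[
n_{T,1}(\lambda)=\sum_\gamma\frac{\ell_{\gamma^\#}\,\chi(\ell_\gamma-T)}{2\sinh(\ell_\gamma/2)}\exp\Big(i\lambda\ell_\gamma-i\lambda^\eta\!\int_\gamma q\Big)+o(1).
\]

In the mean square, a pair $(\gamma,\gamma')$ survives only if $\ell_\gamma=\ell_{\gamma'}$ and $\int_\gamma q=\int_{\gamma'}q$. For distinct orbits of equal length, the second condition defines a closed hyperplane. The same holds among even symbols, unless $\gamma'$ is the reverse of $\gamma$; no orbit is its own reverse. Outside these hyperplanes,
\[
\cK(T)=\nu\sum_\gamma\frac{\ell_{\gamma^\#}^2|\chi(\ell_\gamma-T)|^2}{4\sinh^2(\ell_\gamma/2)}\sim\nu T\|\chi\|_2^2
\]
by the prime geodesic theorem, with $\nu=1$ or $\nu=2$ respectively. \qed

\section{What remains open}
Theorem~\ref{t1} exceeds the random matrix prediction only for windows containing more than about $\Lambda^{1/2-2\fp}$ levels. It is therefore compatible with universal level spacings when $\fp<0$. Theorem~\ref{t3}(b) concerns fixed times only. I have no upper bound matching Theorem~\ref{t1}, and no result on $\Sigma^2$ when $\fp\le-1/4$. This leaves a more precise form of the original question:
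\begin{quote}
For small $q$, is $1+4\fp(q)$ the true exponent of the number variance? Does the random matrix law hold in shorter windows as soon as $\fp(q)<0$?
\end{quote}

\end{document}
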